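\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\mc}{\mathcal}
\newcommand{\p}{\partial}
\newcommand{\lr}{\lrcorner}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Pf}{\noindent{\em Proof.} }
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\title[Weak solutions and limit map of the Laplacian flow]{Weak Solutions, Sharp Existence and the Analytic Limit Map of the Laplacian Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a continuous weak solution of the Laplacian flow of closed $G_2$-structures on a compact manifold, with torsion in $L^p$ for some $p>1$, is determined by its initial value and is smooth after one bi-Lipschitz change of variables. Solutions exist for all initial data with a given modulus of continuity precisely when the modulus satisfies the Dini condition. We show that the limit map of the flow is a real analytic retraction of its entire domain onto the space of torsion-free structures, from $C^l$ to $C^l$, for every non-integer $l>0$. For every integer $l\ge0$ the limit map is not even locally bounded.
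\end{abstract}
\maketitle

\noindent Table of Contents\\
1. Introduction\\
2. $G_2$-structures\\
3. Linear parabolic theory\\
4. Short time solutions of the gauge fixed Laplacian flow\\
5. Regularity and uniqueness of weak solutions\\
6. Short time solutions of the Laplacian flow\\
7. Exceptional initial data\\
8. Long time existence and convergence\\
9. The limit map of the Laplacian flow\\
Appendix: Function spaces

\section{Introduction}

Let $M$ be a compact connected 7-manifold without boundary. A $G_2$-structure $\sigma$ on $M$ which is closed and coclosed is called torsion-free. Its metric is Ricci flat and has holonomy contained in $G_2$. As a means of finding such structures, Bryant [B] introduced the Laplacian flow of closed $G_2$-structures,
\begin{equation}\label{flow}
\p_t\sigma=\Delta_\sigma\sigma=d\tau,\qquad \tau=-*_\sigma d*_\sigma\sigma .
\end{equation}
This equation is invariant under diffeomorphisms, so it is not parabolic. It is usually solved by fixing a gauge, and derivatives are lost when the gauge fixing is undone.

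Xu and Ye [XY] proved three theorems about (\ref{flow}). Let $0<\mu<1$ and let $l\ge4+\mu$ be a non-integer. First, a closed $G_2$-structure of class $C^l$ is the initial value of a solution of class $\mc C^{l-2,(l-1)/2}$, which is unique in $\mc C^{2+\mu,(2+\mu)/2}$. Second, the flow converges if it starts at a perturbation of a torsion-free structure which is small in $C^{2+\mu}$ and bounded in $C^{4+\mu}$. Third, on such data the limit map is smooth from $C^l$ to $C^{l-2}$.

This paper has three parts. We extend uniqueness to continuous distributional solutions. We find the exact threshold for existence. Finally we remove the loss of derivatives from the limit map, in the full range where this is possible, and describe the map on its whole domain.

Let $\mc G^l$ be the set of closed $G_2$-structures of class $C^l$, $l\geq0$. It is open in the Banach space of closed $C^l$ 3-forms. A {\it weak solution} on $[0,T]$ is a family of closed $G_2$-structures, continuous on $M\times[0,T]$, such that $d*_\sigma\sigma\in L^p_{loc}(M\times(0,T])$ for some $p>1$ and $\p_t\sigma=d\tau$ in the sense of distributions.

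\begin{theo}\label{unique}
Let $\sigma$ be a weak solution on $[0,T]$. There are a smooth Laplacian flow $\hat\sigma$ on $M\times(0,T]$ and a bi-Lipschitz homeomorphism $f$ of $M$, independent of time, such that $\sigma(t)=f^*\hat\sigma(t)$ for $0<t\le T$. Two weak solutions with the same initial value coincide.
\end{theo}

In particular, a continuous $G_2$-structure which is weakly closed and coclosed is a bi-Lipschitz pullback of a smooth torsion-free structure.

A {\it modulus} is a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is {\it Dini} if $\int_0^1\omega(\rho)\rho^{-1}d\rho<\infty$. For an integer $k\ge0$ we call $\sigma_1\in\mc G^k$ {\it $k$-exceptional} if there is no weak solution starting at $\sigma_1$ which is of class $C^k$ at some positive time. For $k=0$ this means that there is no weak solution at all.

\begin{theo}\label{exist}
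Let $k\ge0$ be an integer, $\omega$ a modulus and $l>0$ a non-integer.

{\rm(i)} If $\omega$ is Dini, each closed $G_2$-structure of class $C^{k,\omega}$ is the initial value of a weak solution in $C^0([0,T];C^k)$ for some $T>0$.

{\rm(ii)} If $\omega$ is not Dini, the $k$-exceptional structures of class $C^{k,\omega}$ are dense in $\mc G^k$. The set of all $k$-exceptional structures is residual in $\mc G^k$.

{\rm(iii)} The set of $\sigma_1\in\mc G^l$ whose solution $\sigma$ exists on a given interval $[0,T]$ is open. On this set $\sigma_1\mapsto\sigma$ is a real analytic map into $\mc C^{l,l/2}(M\times[0,T])$, and the map $f$ of Theorem \ref{unique} is a $C^{l+1}$ diffeomorphism.
\end{theo}

Let $\mc T^l\subset\mc G^l$ be the set of torsion-free structures. Let $\mc B^l$ be the set of all $\sigma_1\in\mc G^l$ whose solution exists for all time and converges in $C^l$ to an element $\mc F(\sigma_1)$ of $\mc T^l$. The map $\mc F$ is the {\it limit map}.

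\begin{theo}\label{limit}
Let $l>0$ be a non-integer.

{\rm(i)} $\mc B^l$ contains $\mc T^l$ and is open in $\mc G^l$ for the $C^0$ topology. The convergence in $C^l$ is exponential, and $\mc B^{l'}=\mc B^l\cap\mc G^{l'}$ for non-integers $l'>l$.

{\rm(ii)} $\mc F:\mc B^l\to\mc T^l$ is real analytic for the $C^l$ norm on both sides. Around each point of $\mc T^l$ there is an analytic chart of $\mc G^l$ in which $\mc F$ is a linear projection. Moreover, $\mc T^l$ is a strong deformation retract of $\mc B^l$.

{\rm(iii)} Each smooth torsion-free structure has a $C^0$ neighborhood $\mc V$, independent of $l$, such that $\mc V\cap\mc G^l\subset\mc B^l$. For $\sigma_1\in\mc V\cap\mc G^l$, the isotopy class of $\mc F(\sigma_1)$ depends only on the cohomology class of $\sigma_1$.

{\rm(iv)} Let $k\ge0$ be an integer. Every $C^k$ neighborhood of a smooth element of $\mc B^l$ contains smooth $\sigma^i\in\mc B^l$ with $\|\mc F(\sigma^i)\|_{C^k}\to\infty$.
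\end{theo}

We now discuss earlier work and the ideas behind the proofs.\\

\noindent{\bf Uniqueness of weak solutions}

For smooth data, existence and uniqueness are due to Bryant and Xu [BX]. Lotay and Wei [LW1] gave another proof of uniqueness by Kotschwar's energy method, and Khan [Kh] has extended the theory to asymptotically conical manifolds. These arguments need curvature, or at least a gauge transformation of the given solution. Neither is available for a weak solution.

Instead we restart the gauge fixed flow from each time slice of the weak solution. We show that diffeomorphism invariant quantities, evaluated at a fixed later time, do not depend on the slice. This bounds $\tau$ and $d\tau$. A comparison through the volume functional, which involves only $d$ and $*$, then gives uniqueness. The restarting device is related to Burkhardt-Guim's treatment of Ricci flow from $C^0$ metrics [BG]. The weight in Lemma \ref{Lp} is of a kind used for the Ricci--DeTurck flow, see [S]. We do not treat the endpoint $p=1$.\\

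\noindent{\bf Existence of short time solutions}

We use the gauge of Xu and Ye. The gauge fixed flow can be started from continuous data, as was shown for the Ricci--DeTurck flow by Simon [S] and by Koch and Lamm [KL]. Near a torsion-free structure, estimates like those of Section 4 appear in the work of Li and Li [LL]. For the ungauged Ricci flow in H\"older spaces see [Ch], [BGI] and [BGIM].

The real issue is the regularity of the gauge transformation, which at the linear level is a singular integral of the data. To obtain analytic dependence without loss we adapt Angenent's parameter trick [A], as Koch and Lamm do for analyticity in space. It turns composition with the gauge transformation into a power series in a Banach algebra.\\

\noindent{\bf Convergence and the limit map}

Stability of torsion-free structures was also proved by Lotay and Wei [LW2]; see [BV] for a general framework. Li and Li [LL] recently obtained stability under smooth cohomologous perturbations which are small only in $C^0$. Thus for such perturbations the convergence in Theorem \ref{limit}(iii) is theirs. The assertion about isotopy classes is that of [XY], on a larger neighborhood. To our knowledge the regularity of $\mc F$ had not been improved since [XY]. A map which loses derivatives cannot be put into normal form by the inverse function theorem. Once the loss is removed, the normal form follows from H.~Cartan's argument for retractions [Ca].\\

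Sections 2--4 contain the preparations. Theorem \ref{unique} is proved in Section 5, Theorem \ref{exist} in Sections 6 and 7, and Theorem \ref{limit} in Sections 8 and 9. We write $\|\cdot\|_s$ for the $C^s$ norm. The Appendix lists the facts about these norms that we use.

\section{$G_2$-structures}

\subsection{Basics}
The following facts can be found in [B] and [J]. In a suitable coframe, $\sigma$ and $\psi=\Theta(\sigma)=*_\sigma\sigma$ are
\begin{align*}
\sigma&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
\psi&=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}.
\end{align*}
The metric, the Hodge star and $\Theta$ are real analytic, $GL(7)$-equivariant functions of $\sigma$, and
\begin{equation}\label{metric}
6\,g_\sigma(u,v)\vol_\sigma=(u\lr\sigma)\wedge(v\lr\sigma)\wedge\sigma .
\end{equation}
A 3-form $\theta$ has components $\pi_1\theta=f^0\sigma$, $\pi_7\theta=*(f^1\wedge\sigma)$ and $\pi_{27}\theta$, where
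\begin{equation}\label{f01}
f^0=\tfrac17*(\theta\wedge\psi),\qquad f^1=-\tfrac14*(\theta\wedge\sigma).
\end{equation}
For a 1-form $\alpha$ and a 2-form $\beta$ we have
\begin{equation}\label{alg}
*(\alpha\wedge\psi)=\alpha^\sharp\lr\sigma,\qquad *(\beta\wedge\sigma)=(*(\beta\wedge\psi))^\sharp\lr\sigma-\beta .
\end{equation}
The derivative of $\Theta$ is
\begin{equation}\label{DTheta}
D\Theta_\sigma=*\big(\tfrac73\pi_1+2\pi_7-1\big).
\end{equation}

If $\sigma$ is smooth and closed, then $\nabla\sigma$ is linear in $\tau$, and $\tau\wedge\psi=0$. By (\ref{alg}), the last identity gives $d\psi=-*\tau=\tau\wedge\sigma$. Applying $d$ to both identities we get $d\tau\wedge\psi=|\tau|^2\vol$ and $d\tau\wedge\sigma=0$, that is,
\begin{equation}\label{dtau}
(\pi_1+\pi_7)d\tau=\tfrac17|\tau|^2\sigma .
\end{equation}
Hence a smooth Laplacian flow satisfies
\begin{equation}\label{psiflow}
\p_t\psi=-*d\tau+\tfrac13|\tau|^2\psi,\qquad \p_t\vol=\tfrac13|\tau|^2\vol .
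\end{equation}

We need two standard facts about Lipschitz maps.

(L1) Bounded forms with bounded exterior derivative obey the rules of Leibniz and Stokes, and $d$ commutes with bi-Lipschitz pullbacks. If $f_i\to f$ uniformly with bounded Lipschitz constants, and continuous forms $\gamma_i$ converge uniformly to $\gamma$, then $f_i^*\gamma_i\to f^*\gamma$ weakly$^*$ in $L^\infty$. See [W].

(L2) A bi-Lipschitz homeomorphism $f$ with $f^*g'=g$ a.e., for metrics of class $C^k$ with $k\in\{1,2,\dots,\infty\}$, is a $C^{k+1}$ diffeomorphism [CH], [T]. By the transformation law of the Christoffel symbols, $\|f\|_{k+1}$ is bounded in terms of the $C^k$ norms of the two metrics and their inverses. For smooth $f$ this bound also holds when $k=0$.

By (L1), formula (\ref{dtau}) remains valid for a measurable closed $\sigma$ with values in a compact set of positive forms, provided that $\tau$ and $d\tau$ are bounded and $\tau\wedge\psi=0$.

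\subsection{Gauge fixing}
Fix a smooth closed $G_2$-structure $\sigma_0$ with torsion $\tau_0$. Unless indicated otherwise, $*$, $\nabla$, $d^*$, the Hodge Laplacian $\Delta\ge0$, the components (\ref{f01}) and all norms refer to $\sigma_0$. For a small 3-form $\theta$ and $\sigma=\sigma_0+\theta$ put
\begin{align*}
X(\theta)&=\big(\tfrac73df^0+2*(df^1\wedge\psi_0)\big)^\sharp,\\
N(\theta)&=-*_\sigma d*_\sigma\sigma+X(\theta)\lr\sigma+d^*\theta-2df^1 .
\end{align*}
Up to a term of order zero, $X$ is the vector field of [XY]. For closed $\theta$, the gauge fixed flow $\p_t\sigma=d\tau+\mc L_X\sigma$ is equivalent to
\begin{equation}\label{gauged}
\p_t\theta+\Delta\theta=dN(\theta).
\end{equation}
The next lemma is due to Xu and Ye. We include the short proof.

\begin{lem}\label{N}
We have $N(\theta)=a(\theta)\nabla\theta+b(\theta)\tau_0$, where $a$ and $b$ are universal $G_2$-equivariant analytic functions and $a(0)=0$.
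\end{lem}
\Pf The form of $N$ follows from the chain rule, because $\nabla\sigma_0$ is linear in $\tau_0$. It suffices to compute $a(0)$ on flat $\R^7$. By (\ref{DTheta}), $D\Theta(\theta)=-*\theta+\frac73f^0\psi_0+2f^1\wedge\sigma_0$. So by (\ref{alg}) the linearization of $-*_\sigma d*_\sigma\sigma$ is
\[
-d^*\theta-\tfrac73*(df^0\wedge\psi_0)-2*(df^1\wedge\sigma_0)=-d^*\theta-X(\theta)\lr\sigma_0+2df^1 .\qquad\qed
\]

\section{Linear parabolic theory}

Each argument below involves finitely many exponents $l\ge0$, which always include $0$, $1$ and $3$. We fix a non-integer $m$ with $m>2l+7$ for all of them.\\

\noindent{\bf Definition 3.1} The background $\sigma_0$ is {\it $\epsilon$-flat} if its injectivity radius is at least $1$ and $\|Rm\|_{[m]+4}+\|\tau_0\|_{[m]+4}\le\epsilon\le1$.\\

The scaling $(\sigma,t)\mapsto(c^3\sigma,c^2t)$ preserves (\ref{flow}) and $\|\sigma-\sigma_0\|_0$, and it makes any given $\sigma_0$ $\epsilon$-flat for large $c$. We apply it without further comment. In this section and in Theorem \ref{gauge}, the constants depend only on the exponents.

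The Weitzenb\"ock formula, Bernstein's method and interpolation give
\begin{equation}\label{heat}
\|e^{-t\Delta}u\|_{s'}\le Ct^{(s-s')/2}\|u\|_s,\qquad 0\le s\le s'\le m+2,\quad 0<t\le1 .
\end{equation}

\begin{lem}\label{K}
Let $s=j+\alpha$ with $j$ a nonnegative integer and $0<\alpha<1$. If $\|u(t)\|_i\le Kt^{(s-i)/2-1}$ for $i=j,j+1$ and $0<t\le T\le1$, then $\|\int_0^Tu\,dt\|_s\le CK$.
\end{lem}
\Pf The $C^j$ norm is integrable. The values of $\int\nabla^ju\,dt$ at two points at distance $\delta$ differ by at most
\[
CK\int_0^{\delta^2}t^{\alpha/2-1}dt+CK\delta\int_{\delta^2}^\infty t^{(\alpha-3)/2}dt\le CK\delta^\alpha.\qquad\qed
\]

Fix a smooth nondecreasing function $r(t)$ on $(0,\infty)$ which equals $\sqrt t$ for $t\le1/4$ and equals $1$ for $t\ge1$. Let $\mc X^{l,m}$ be the Banach space of continuous tensors on $M\times(0,1]$ with finite norm
\[
\|u\|_{l,m}=\sup_t\big(\|u(t)\|_l+r^{m-l}\|u(t)\|_m\big).
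\]
By interpolation, $\|u(t)\|_s\le Cr^{\min(0,l-s)}\|u\|_{l,m}$ for $0\le s\le m$. In particular $r\nabla:\mc X^{l,m}\to\mc X^{l,m-1}$ is bounded. By (\ref{prod}),
\begin{equation}\label{tame}
\|uv\|_{l,m}\le C\big(\sup|u|\,\|v\|_{l,m}+\|u\|_{l,m}\sup|v|\big).
\end{equation}
Put $\mc DF(t)=\int_0^tde^{-(t-s)\Delta}F(s)\,ds$. The following is a weighted form of the maximal regularity theorem of Da Prato and Grisvard [DG].

\begin{lem}\label{linear}
We have $\|e^{-t\Delta}u\|_{l,m}\le C\|u\|_l$ and $\|\mc DF\|_{l,m}\le C\|rF\|_{l,m-1}$.
\end{lem}
\Pf The first bound is (\ref{heat}). Let $\|rF\|_{l,m-1}=1$. Then
\[
\|\mc DF(t)\|_l\le C\int_0^t(t-s)^{-1/2}s^{-1/2}ds\le C .
\]
The integral over $[0,t/2]$ has $C^m$ norm at most $Ct^{(l-m-1)/2}\int_0^{t}s^{-1/2}ds\le Cr^{l-m}$. By (\ref{heat}), Lemma \ref{K} applies to the integral over $[t/2,t]$ in the variable $t-s$. It bounds the $C^m$ norm by $C\sup_{[t/2,t]}\|F\|_{m-1}\le Cr^{l-m}$. \qed

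\section{Short time solutions of the gauge fixed Laplacian flow}

\subsection{Existence and estimates}
We solve (\ref{gauged}) in the form
\begin{equation}\label{duhamel}
\theta=e^{-t\Delta}\theta_1+\mc DN(\theta).
\end{equation}

\begin{theo}\label{gauge}
Let $\epsilon$ be small and $\sigma_0$ be $\epsilon$-flat. Let $\theta_1$ be a continuous 3-form, possibly complex valued, with $\|\theta_1\|_0<\epsilon$. Then (\ref{duhamel}) has a solution with $\|\theta\|_{0,m}\le C\epsilon$. It is unique in a ball of $\mc X^{0,m}$ whose radius is independent of $\epsilon$, and it has the following properties.

{\rm(a)} The map $\theta_1\mapsto\theta\in\mc X^{0,m}$ is holomorphic and Lipschitz.

{\rm(b)} If $\theta_1\in C^l$, then $\|\theta\|_{l,m}\le C(\epsilon+\|\theta_1\|_l)$, and $1-\mc DN'(\theta)$ is invertible on $\mc X^{l,m}$.

{\rm(c)} $\theta$ is continuous on $M\times[0,1]$ with $\theta(0)=\theta_1$, and it is smooth for $t>0$. If $\theta_1$ is smooth, then $\theta$ is smooth up to $t=0$. If $\theta_1$ is closed, so is $\theta(t)$.
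\end{theo}
\Pf For $0\le\nu\le1$ let $\|\cdot\|_{(\nu)}=\|\cdot\|_{0,m}+\nu\|\cdot\|_{l,m}$. By (\ref{tame}) this is an algebra norm, up to a constant independent of $\nu$. Expand $a$ and $b$ in power series. Lemmas \ref{N} and \ref{linear} show that $\mc DN$ is holomorphic on a ball of fixed radius, with
\[
\|\mc DN(0)\|_{(\nu)}\le C\epsilon,\qquad \|\mc DN'(\theta)\|_{(\nu)}\le C(\epsilon+\|\theta\|_{(\nu)}).
\]
So $\mc DN$ has Lipschitz constant at most $1/4$ on a smaller fixed ball. The contraction principle with $\nu=0$ gives existence, uniqueness and (a). With $\nu=\epsilon/(\epsilon+\|\theta_1\|_l)$ it gives (b).

If $\theta_1\in C^1$, then $N(\theta)$ is bounded by (b), so $\theta(t)\to\theta_1$ uniformly. The general case follows from (a). Since $a(\theta)$ is small, (\ref{gauged}) is a strongly parabolic system, and Schauder theory gives the assertions on smoothness. (At $t=0$, start from (b) with $l=3$.) Closedness is clear from (\ref{duhamel}). \qed\\

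We call $\mc U=\{\sigma_1\in\mc G^0:\|\sigma_1-\sigma_0\|_0<\epsilon\}$ a {\it gauge ball}. Smooth closed structures are dense in $\mc G^k$ for each integer $k\ge0$, as one sees by applying a heat semigroup. Hence every element of $\mc G^0$ lies in a gauge ball. For $\sigma_1\in\mc U$ we write
\[
\theta_1=\sigma_1-\sigma_0,\qquad\tilde\sigma(t)=\sigma_0+\theta(t),\qquad X(t)=X(\theta(t)).
\]

\begin{lem}\label{modulus}
If $\sigma_1\in\mc U$ is of class $C^{k,\omega}$, then $\|\theta(t)\|_j\le C\omega(\sqrt t)\,t^{(k-j)/2}$ for $k+1\le j\le k+4$, where $C$ depends on $\sigma_1$.
\end{lem}
\Pf We may assume that $\rho=\sqrt t$ is small. Mollifying in charts with a kernel whose moments of orders $1,\dots,k$ vanish, we find $\theta_1'$ with
\[
\|\theta_1-\theta_1'\|_0\le C\rho^k\omega(\rho),\qquad\|\theta_1'\|_{k+1}\le C\omega(\rho)/\rho .
\]
Let $\theta'$ be the corresponding solution. Apply Theorem \ref{gauge}(a) to $\theta-\theta'$, and (b) with $l=k+1$ to $\theta'$. \qed

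\subsection{The gauge transformations}
For $s,t\in(0,1]$ let $\phi_{s,t}$ be the smooth flow of $-X$ from time $s$ to time $t$. We have
\begin{equation}\label{transport}
\p_s\phi_{s,t}=d\phi_{s,t}(X(s)).
\end{equation}
Since $\|X(t)\|_j\le C\epsilon t^{-(j+1)/2}$ for $j=0,1$, we have $|d\phi_{s,t}|\le(t/s)^{C\epsilon}$ for $s\le t$. Hence $|\p_s\phi_{s,t}|\le Cs^{-3/4}$, and
\[
\phi_t=\lim_{s\to0}\phi_{s,t}
\]
exists uniformly on $M$ and uniformly in $\sigma_1\in\mc U$. Thus $\phi_t$ is a continuous map, and it depends continuously on $\sigma_1$ in the uniform topologies. Moreover $\phi_t=\phi_{s,t}\circ\phi_s$, and $t\mapsto\phi_t(x)$ is an integral curve of $-X$ issuing from $x$.

For each $s$, the family $\phi_{s,t}^*\tilde\sigma(t)$ is a smooth Laplacian flow on $(0,1]$. Write $\hat\sigma(t)=\phi_{1,t}^*\tilde\sigma(t)$. Whenever $\phi_1$ is bi-Lipschitz, we can form
\begin{equation}\label{canonical}
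\phi_t^*\tilde\sigma(t)=\phi_1^*\hat\sigma(t).
\end{equation}
For smooth $\sigma_1$, this is the unique smooth solution [BX] starting at $\sigma_1$. We denote the solution at time $t$ by $S_t\sigma_1$.

\section{Regularity and uniqueness of weak solutions}

\subsection{Estimates in $L^p$}
In this subsection and the next, $1<p<\infty$, and $\epsilon$ is small depending also on $p$. Let $\theta$ be a closed solution from Theorem \ref{gauge}, possibly complex valued, and put $\Lambda=1+|\nabla\theta|$. Call an operator $Lu=P\nabla u+Qu$ {\it admissible} if its coefficients are smooth for $t>0$ and satisfy $|P|\le C\epsilon$ and $|\nabla P|+|Q|\le C\Lambda$. By Lemma \ref{N}, $N'(\theta)$ is admissible.

\begin{lem}\label{Lp}
Let $L$ be admissible and $s>0$. Let $u$ be a smooth form on $M\times[s,1]$ which solves $\p_tu+\Delta u=L\,du$ or $\p_tu+\Delta u=dLu$. Then $\|u(t)\|_{L^p}\le C\|u(s)\|_{L^p}$, with $C$ independent of $s$.
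\end{lem}
\Pf Both equations have the form $\p_tu+\nabla^*(\nabla u+E_1)=E_0$ with
\[
|E_1|\le C(\epsilon|\nabla u|+\Lambda|u|),\qquad|E_0|\le C\Lambda(|\nabla u|+|u|).
\]
Likewise $\p_t\theta+\nabla^*(\nabla\theta+O(\epsilon\Lambda))=O(\epsilon)$. Put $U=(|u|^2+\delta)^{1/2}$ and $W=1+\epsilon^{-1}|\theta|^2$. Then $1\le W\le2$ and $|\nabla W|\le C\Lambda$, and
\[
\langle\nabla(U^{p-2}u),\nabla u\rangle\ge\min(1,p-1)U^{p-2}|\nabla u|^2 .
\]
Integrating by parts in both equations we obtain, with $c,C>0$ independent of $\epsilon$,
\[
\frac d{dt}\int WU^p\le\int\Big(-cU^{p-2}|\nabla u|^2-\frac2\epsilon|\nabla\theta|^2U^p+C\Lambda U^{p-1}|\nabla u|+C\Lambda^2U^p\Big).
\]
For small $\epsilon$, Young's inequality bounds the right side by $C\int U^p$. Apply Gronwall's lemma and let $\delta\to0$. \qed

\begin{lem}\label{torsion}
If $\sigma_1\in\mc U$ has torsion $\tau_1\in L^p$, then the torsion $\tilde\tau(t)$ of $\tilde\sigma(t)$ converges to $\tau_1$ weakly in $L^p$ as $t\to0$.
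\end{lem}
\Pf By (\ref{psiflow}), the 5-form $\varrho=d\tilde\psi=-*_{\tilde\sigma}\tilde\tau$ solves $\p_t\varrho+\Delta\varrho=dL\varrho$, where
\[
Lu=(d^*-d^*_{\tilde\sigma})u+\tfrac13\langle d\tilde\psi,u\rangle_{\tilde\sigma}\,\tilde\psi+X\lr u .
\]
This operator is admissible. For $s>0$ solve the linear parabolic problems
\begin{align*}
\p_t\varrho_s+\Delta\varrho_s&=dL\varrho_s,&\varrho_s(s)&=e^{-s\Delta}d\psi_1,\\
\p_t\eta_s+\Delta\eta_s&=L\,d\eta_s,&\eta_s(s)&=\tilde\psi(s)-e^{-s\Delta}\psi_1
\end{align*}
on $[s,1]$. By uniqueness, $\varrho=\varrho_s+d\eta_s$. By Lemma \ref{Lp}, $\|\varrho_s(t)\|_{L^p}\le C\|d\psi_1\|_{L^p}$. Also $\eta_s(t)\to0$ in $L^p$ as $s\to0$, because $\eta_s(s)\to0$ uniformly. Hence $\|\varrho(t)\|_{L^p}\le C\|d\psi_1\|_{L^p}$ for all $t$. Since $\tilde\sigma(t)\to\sigma_1$ uniformly, the claim follows. \qed

\subsection{Conserved quantities}
For an integer $q\ge1$, $\sigma_1\in\mc U$ and $0<h<1$ put
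\[
\Phi(\sigma)=\int_M\big(|\tau|_\sigma^2+|d\tau|_\sigma^2\big)^q\vol_\sigma,\qquad G(h,\sigma_1)=\Phi(\tilde\sigma(h)).
\]

\begin{lem}\label{conserved}
Let $\sigma$ be a weak solution on $[0,T]$, with exponent $p$ and with values in $\mc U$. Then $G(h,\sigma(s))=G(h+s,\sigma(0))$ for $0\le s\le T$ and $0<h<1-s$.
\end{lem}
\Pf 1) By Theorem \ref{gauge}, $G(h,\cdot)$ extends holomorphically to the complexification of $\mc U$, and $G$ and $\p_hG$ are jointly continuous. Let $\beta$ be a smooth 2-form and $\dot\theta$ the derivative of $\theta$ in the direction $d\beta$. Put
\[
\beta(t)=e^{-t\Delta}\beta+\int_0^te^{-(t-s)\Delta}N'(\theta)\dot\theta\,ds .
\]
Then $\dot\theta=d\beta(t)$ and $\p_t\beta(t)+\Delta\beta(t)=N'(\theta)d\beta(t)$. Moreover $\beta(t)\to\beta$ uniformly as $t\to0$, because $|N'(\theta)\dot\theta|\le Ct^{-1/2}$. So $\|\beta(h)\|_{L^p}\le C\|\beta\|_{L^p}$ by Lemma \ref{Lp}.

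After integration by parts, $\Phi'(\tilde\sigma(h))(d\beta(h))$ is the integral of $\beta(h)$ against an expression in the 5-jet of $\tilde\sigma(h)$. Therefore
\begin{equation}\label{xi}
D_{\sigma_1}G(h,\sigma_1)(d\beta)=\xi(h,\sigma_1)(\beta)
\end{equation}
with $\xi(h,\sigma_1)\in(L^p)^*$. This functional is bounded uniformly on the complex ball, locally uniformly in $h$. By Cauchy's estimates it is norm continuous in $\sigma_1$. Approximating $\beta$ by $e^{-s\Delta}\beta$, we see that (\ref{xi}) holds whenever $\beta\in L^p$ and $d\beta$ is continuous.

2) We claim that
\begin{equation}\label{generator}
\p_hG(h,\sigma_1)=\xi(h,\sigma_1)(\tau_1)\qquad\text{whenever }\tau_1\in L^p .
\end{equation}
For smooth $\sigma_1$ we have $G(h,\sigma_1)=\Phi(S_h\sigma_1)$, since $\Phi$ is invariant under diffeomorphisms. Hence $G(h,S_s\sigma_1)=G(h+s,\sigma_1)$ for small $s$, and (\ref{generator}) follows by differentiation at $s=0$. In general, apply this to $\tilde\sigma(s)$ and let $s\to0$, using Lemma \ref{torsion} and the norm continuity of $\xi$.

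3) Fix $t<1$ and let $y(s)=G(t-s,\sigma(s))$ for $s\in[0,T]$ with $s<t$. This is a continuous function. For $0<s<s'$ we have $\sigma(s')-\sigma(s)=d\int_s^{s'}\tau$. Integrate (\ref{xi}) along the segment from $\sigma(s)$ to $\sigma(s')$. We find that $y$ is locally absolutely continuous for $s>0$, and that
\[
y'(s)=-\p_hG(t-s,\sigma(s))+\xi(t-s,\sigma(s))(\tau(s))
\]
at the Lebesgue points of $s\mapsto\tau(s)\in L^p$. By (\ref{generator}), $y$ is constant. \qed

\subsection{Uniqueness}

\begin{lem}\label{energy}
Let $\sigma$ and $\sigma'$ be measurable families of closed $G_2$-structures on $M\times[0,T]$ with values in a compact set of positive forms. Assume for both that $\tau$ and $d\tau$ are bounded, $\tau\wedge\psi=0$ and $\p_t\sigma=d\tau$. If $\sigma(0)=\sigma'(0)$, then $\sigma=\sigma'$.
\end{lem}
\Pf In this proof $*$, the projections and the $L^2$ norm $\|\cdot\|$ refer to $\sigma(t)$. Put $\gamma=\sigma'-\sigma$, $\eta=\tau'-\tau$ and $\pi_+=\pi_1+\pi_7$. Both flows are Lipschitz in time and satisfy (\ref{dtau}). Hence $|\p_t(\pi_+\gamma)|\le C(|\gamma|+|\eta|)$, and so
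\begin{equation}\label{piplus}
\|\pi_+\gamma(t)\|^2\le Ct\int_0^t\big(\|\gamma\|^2+\|\eta\|^2\big).
\end{equation}
Next, $*\eta=-d(\psi'-\psi)+O(|\gamma|)$ and $\psi'-\psi=D\Theta_\sigma\gamma+O(|\gamma|^2)$. Let $E=\int\gamma\wedge D\Theta_\sigma\gamma$. Since $d\eta=\p_t\gamma$ is bounded, Stokes' theorem gives
\[
\|\eta\|^2=\int\p_t\gamma\wedge(\psi'-\psi)+O(\|\gamma\|\|\eta\|)=\tfrac12E'+O\big(\|\gamma\|^2+\|\gamma\|\|\eta\|\big).
\]
Thus $\|\eta\|^2\le E'+C\|\gamma\|^2$. By (\ref{DTheta}), $E\le\frac73\|\pi_+\gamma\|^2-\|\gamma\|^2$. Integrating and using (\ref{piplus}) we get
\[
\|\gamma(t)\|^2+\int_0^t\|\eta\|^2\le C\int_0^t\|\gamma\|^2+Ct\int_0^t\|\eta\|^2 .
\]
By Gronwall's lemma, $\gamma=0$ for $t\le1/C$. Now repeat the argument. \qed\\

From now on $\epsilon$ is small enough for the exponent $p=2$.

\begin{prop}\label{represent}
Let $\sigma$ be a weak solution on $[0,T]$, $T<1$, with values in a gauge ball, and let $\sigma_1=\sigma(0)$. Then $\phi_1$ is a bi-Lipschitz homeomorphism, and $\sigma$ is given by (\ref{canonical}).
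\end{prop}
\Pf Suppose first that $\epsilon$ is small enough for the exponent $p$ of $\sigma$. A superscript $s$ will denote objects constructed from the initial value $\sigma(s)$, where $s>0$. Take $q$-th roots in Lemma \ref{conserved} and let $q\to\infty$. We find that $\sup_M(|\tau|^2+|d\tau|^2)$ has the same value for $\tilde\sigma^s(h)$ as for $\tilde\sigma(s+h)$. It is therefore at most $Cs^{-2}$ for $0<h<1-s$. Letting $h\to0$ we see that $\tau(s)$ and $d\tau(s)$ are bounded by $C/s$, and that $\tau(s)\wedge\psi(s)=0$.

For an arbitrary $p>1$, this argument applies on short time intervals with smaller gauge balls. It shows that $\tau$ is locally bounded for $t>0$. So we may always take $p=2$.

Fix $s>0$. The smooth flows $t\mapsto(\phi^s_{h,t})^*\tilde\sigma^s(t)$, $h\le t\le T-s$, have speed at most $C/s$ in their own metrics. Hence the maps $\phi^s_{h,t}$, and with them the maps $\phi_t^s$, are uniformly bi-Lipschitz. By (\ref{canonical}) and (L1), the family $(\phi^s_t)^*\tilde\sigma^s(t)$ satisfies the hypotheses of Lemma \ref{energy} and has initial value $\sigma(s)$. Consequently
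\[
\sigma(s+t)=(\phi^s_t)^*\tilde\sigma^s(t).
\]
The metrics of $\sigma(s+t)$ and $\tilde\sigma^s(t)$ are uniformly equivalent to $g_{\sigma_0}$. So this identity bounds the bi-Lipschitz constant of $\phi^s_t$ independently of $s$. As $s\to0$ we have $\phi_t^s\to\phi_t$ and $\tilde\sigma^s(t)\to\tilde\sigma(t)$ uniformly. Thus $\phi_t$ is bi-Lipschitz, and $\sigma(t)=\phi_t^*\tilde\sigma(t)$ by (L1). This proves the claim for $t<T$, and the case $t=T$ follows by continuity. \qed\\

\noindent{\it Proof of Theorem \ref{unique}.} By Proposition \ref{represent}, two weak solutions which agree at some time agree for a short time afterwards. This gives uniqueness. The proposition also covers $(0,T]$ by finitely many relatively open intervals on which $\sigma=f_i^*\hat\sigma_i$, with $f_i$ bi-Lipschitz and $\hat\sigma_i$ a smooth flow. Where two intervals overlap, $f_j\circ f_i^{-1}$ is smooth by (L2). So the $\hat\sigma_i$ can be pulled back to a single smooth flow. \qed\\

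By (L2), $f$ is unique up to composition with a smooth diffeomorphism. We may take $f=\phi_1$ for any gauge ball containing $\sigma(0)$.

\section{Short time solutions of the Laplacian flow}

\subsection{Dini data}
\hspace{1cm}\vspace{1mm}

\noindent{\it Proof of Theorem \ref{exist}(i).} Choose a gauge ball containing $\sigma_1$. By Lemma \ref{modulus} and the Dini condition, $\int_0^1\|\theta\|_{k+2}\,dt<\infty$. Hence $\|X\|_{k+1}$ is integrable, and $\phi_t$, $0\le t\le1$, is a continuous path of $C^{k+1}$ diffeomorphisms starting at the identity. By (\ref{gauged}) and (\ref{moser}), $\|\p_t\theta\|_k$ is integrable as well, so $\tilde\sigma\in C^0([0,1];C^k)$. Therefore (\ref{canonical}) is a weak solution in $C^0([0,1];C^k)$ with initial value $\sigma_1$. \qed

\subsection{Analytic dependence}

\begin{prop}\label{local}
Let $l>0$ be a non-integer. Each point of $\mc G^l$ has a $C^l$ neighborhood on which, for some $T>0$, the map $\sigma_1\mapsto\sigma\in\mc C^{l,l/2}(M\times[0,T])$ is analytic and $f$ is of class $C^{l+1}$.
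\end{prop}
\Pf Realize $M$ as a real analytic submanifold of some $\R^n$ [Mo], and let $\varpi$ be the nearest point projection onto $M$. The eigenforms of the induced metric are analytic, and finite sums of closed ones are dense among continuous closed forms. So the given point lies in a gauge ball whose center $\sigma_0$ is analytic. Constants may now depend on this point and on $\sigma_0$.

1) {\it Expansion at the parabolic scale.} For small $z\in\R^n$ let $\chi(x)=\varpi(x+r(t)z)$, a time dependent diffeomorphism of $M$. Put $\theta^z=\chi^*\theta$ and $V=(d\chi)^{-1}\p_t\chi$. Since $\theta$ is closed, $\theta^z$ solves (\ref{duhamel}) with the same initial value and with $N$ replaced by
\[
N^z(u)=N_{\chi^*\sigma_0}(u)+(d^*-d^*_{\chi^*\sigma_0})u+V\lr u .
\]
Here $N_{\chi^*\sigma_0}$ is formed with the background $\chi^*\sigma_0$. Its coefficients and those of $d^*_{\chi^*\sigma_0}$ are analytic in $(x,rz,u)$, while $rV$ is the bounded function $rr'$ times an analytic function of $(x,rz,z)$. Hence $(z,u)\mapsto rN^z(u)\in\mc X^{l,m-1}$ is holomorphic for small $z\in\mathbb C^n$ and $u$ near $\theta$ in $\mc X^{l,m}$, and $N^0=N$.

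By Theorem \ref{gauge}(b) and the implicit function theorem, the modified equation has a solution in $\mc X^{l,m}$ which is bounded and holomorphic in $(z,\theta_1)$ on a complex neighborhood. For real parameters this solution equals $\theta^z$. Indeed, both lie in a ball of $\mc X^{0,m}$ on which $\mc DN^z$ is a contraction when $z$ is small.

Let $P_j=(\p_t-\mc L_X)^j\tilde\sigma$, so that $\p_t^j\sigma=\phi_t^*P_j$. By (\ref{gauged}), $P_j$ is a polynomial in spatial derivatives of $\theta$ of total order at most $2j$, with coefficients analytic in $(x,\theta)$. Regard $X$ and $P_j$ as vector valued functions by means of the embedding, and extend them to a neighborhood of $M$ by composing with $\varpi$. Their values at $x+rz$ are expressions of the same kind in $\theta^z$, with coefficients analytic also in $rz$. By (\ref{moser}) and Cauchy's estimates,
\[
X(x+rz,t)=\sum_\alpha z^\alpha X_\alpha(x,t),\qquad P_j(x+rz,t)=\sum_\alpha z^\alpha P_{j,\alpha}(x,t),
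\]
where, for $0\le s\le l+2$ and $0\le j\le l/2+1$,
\begin{equation}\label{cauchy}
\|X_\alpha\|_s\le CR^{|\alpha|}r^{\min(0,l-s-1)},\qquad\|P_{j,\alpha}\|_s\le CR^{|\alpha|}r^{\min(0,l-s-2j)} .
\end{equation}
The coefficients are holomorphic in $\theta_1$ for these weighted norms.

2) {\it The gauge transformation.} If $\phi_t(x)=x+r(t)w(x,t)$, the equation of $\phi_t$ reads
\begin{equation}\label{w}
w=-\frac1r\int_0^tX_0\,dt'-\frac1r\int_0^t\sum_{\alpha\ne0}w^\alpha X_\alpha\,dt' .
\end{equation}
Put $\kappa=\min(l,1)$. Let $\mc W$ be the space of continuous functions on $M\times(0,T]$ with finite norm
\[
\|w\|_{\mc W}=\sup_t\big(r^{-\kappa}\|w\|_0+\|w\|_l+r\|w\|_{l+1}\big).
\]
The first term on the right of (\ref{w}) is bounded in $\mc W$, independently of $T$. For the $C^0$ and $C^l$ norms this is immediate from (\ref{cauchy}). For the $C^{l+1}$ norm it follows from (\ref{cauchy}) and Lemma \ref{K}. This is the step that requires $l$ to be a non-integer.

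By (\ref{cauchy}) and (\ref{prod}),
\[
\|rX_\alpha\|_{\mc W}\le CR^{|\alpha|},\qquad\|r^{-\kappa}w_1w_2\|_{\mc W}\le C\|w_1\|_{\mc W}\|w_2\|_{\mc W}.
\]
Hence $w^\alpha X_\alpha=r^{\kappa|\alpha|-1}u_\alpha$ with $\|u_\alpha\|_{\mc W}\le C(CR\|w\|_{\mc W})^{|\alpha|}$. Direct integration shows that the operator $u\mapsto r^{-1}\int_0^tr^{\kappa-1}u\,dt'$ has norm at most $CT^{\kappa/2}$ on $\mc W$. So on any fixed ball of $\mc W$, and for small $T$, the second term of (\ref{w}) is holomorphic and of size $O(T^{\kappa/2})$. By Cauchy's estimates it is a contraction on the ball of half the radius. Thus for small $T$, equation (\ref{w}) has a solution $w\in\mc W$ which is bounded and holomorphic in $\theta_1$.

For real $\theta_1$, the curve $x+rw$ is an integral curve of the extended field $-X$ issuing from $x$. The Lipschitz constant of this field is $O(r^{\kappa-2})$, which is integrable. So $x+rw=\phi_t(x)$. In particular $\phi_t$ and $f=\phi_1$ are of class $C^{l+1}$.

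3) {\it The solution.} We have
\begin{equation}\label{series}
\p_t^j\sigma=\Big(\sum_\alpha w^\alpha P_{j,\alpha}\Big)(d\phi_t\,\cdot,d\phi_t\,\cdot,d\phi_t\,\cdot).
\end{equation}
Both $w$ and $d\phi_t$ are bounded in $C^l$, and $\|w\|_0$ is small. By (\ref{prod}) and (\ref{cauchy}), the series converges, it is holomorphic in $\theta_1$, and
\[
\|\p_t^j\sigma(t)\|_s\le Cr^{\min(0,l-s-2j)},\qquad0\le s\le l,\quad0\le j\le l/2+1 .
\]
The case $s=l-2j$ gives the spatial bounds in the $\mc C^{l,l/2}$ norm. If $0<l-i-2j<2$, we integrate $\|\p_t^{j+1}\sigma\|_i\le Ct^{(l-i-2j)/2-1}$ to get the H\"older bounds in time. \qed\\

\noindent{\it Proof of Theorem \ref{exist}(iii).} Let $\sigma$ be a weak solution on $[0,T]$ with $\sigma_1\in\mc G^l$. By Proposition \ref{local} and Theorem \ref{unique}, $\sigma=f^*\hat\sigma$ with $f$ a $C^{l+1}$ diffeomorphism. Hence $\sigma([\delta,T])$ is compact in $\mc G^l$ for every $\delta>0$, and the time in Proposition \ref{local} can be taken uniform on this set. Cover $[0,T]$ by finitely many overlapping intervals and compose the local solution maps. They agree on the overlaps by uniqueness. \qed

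\section{Exceptional initial data}

Fix an integer $k\ge0$ and a modulus $\omega$ which is not Dini. Then $\omega(\rho)/\rho\to\infty$ as $\rho\to0$. We regard maps into $M$ as maps into $\R^n$.

\begin{lem}\label{distortion}
Let $\sigma_1\in\mc U$ be of class $C^{k,\omega}$. If $\phi_1\in C^{k,1}$, then $F_s=\phi_{s,1}$ is bounded in $C^{k+1}$ as $s\to0$.
\end{lem}
\Pf By Lemma \ref{modulus}, $\|X(s)\|_j=o(s^{(k-1-j)/2})$ for $k\le j\le k+2$. Put $L(s)=\|dF_s\|_k$, which is bounded away from zero, and $H(s)=\|\nabla^{k+2}F_s\|_0$. Differentiating (\ref{transport}) and following the trajectories of $-X$ we get, for a.e.\ $s$,
\[
|L'|\le o(1)\frac Ls,\qquad|H'|\le o(1)\Big(\frac Hs+\frac L{s^{3/2}}\Big),\qquad\|\p_sF_s\|_k\le o(1)\frac L{\sqrt s}.
\]
The function $y=\sqrt sH/L$ thus satisfies $sy'\ge y/4-o(1)$, so $y\to0$ as $s\to0$. The first inequality gives $L(s')\le(s/s')^{1/8}L(s)$ for small $s'<s$. The third then gives $\|F_s-\phi_1\|_k=o(\sqrt sL(s))$. Estimating the top derivatives of $F_s$ by difference quotients with step $\sqrt s$, we find
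\[
L(s)\le C\big(\|\phi_1\|_{C^{k,1}}+s^{-1/2}\|F_s-\phi_1\|_k+\sqrt sH\big)\le C+o(L(s)).\qquad\qed
\]

\begin{prop}\label{example}
The center $\sigma_0$ of any gauge ball is a $C^k$ limit of structures $\sigma_1\in\mc U$ of class $C^{k,\omega}$ for which $\phi_1\notin C^{k,1}$.
\end{prop}
\Pf 1) {\it The data.} Choose coordinates $x$ around a point $x_0$, with $x(x_0)=0$, in which $\sigma_0(x_0)$ is the standard form. Averaging $\omega(\rho u)$ against a bump function of $u\in[1,2]$, we obtain a function $\omega_1$ comparable to $\omega$ with $|\rho^j\omega_1^{(j)}(\rho)|\le C_j\omega(\rho)$. Let $\zeta\ge0$ be a cutoff function which equals $1$ near $0$. Put
\begin{gather*}
h=\mathrm{Re}(x_1+ix_2)^{k+3},\qquad\Omega=dx^{23}-dx^{45},\\
v(\rho)=\zeta(\rho/\delta)\omega_1(\rho)\rho^{-2},\qquad\beta=v(|x|)\,h\,\Omega,\qquad\theta_1=d\beta .
\end{gather*}
Then $|\p^j\theta_1|\le C_j\omega(|x|)|x|^{k-j}$. Hence $\theta_1\in C^{k,\omega}$ and $\|\theta_1\|_k\le C\omega(\delta)$. Fix a small $\delta>0$.

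On flat $\R^7$, formula (\ref{f01}) for the form $d(h\Omega)$ gives $f^0=0$ and $f^1=-\frac14\p_2h\,dx^3$. Since $h$ is harmonic,
\begin{equation}\label{model}
X(d(h\Omega))=\tfrac12\big(\p_1\p_2h\,e_2-\p_2^2h\,e_1\big)=\tfrac12\nabla\p_1h .
\end{equation}
Let $Z\ne0$ be the constant array of $(k+1)$-st derivatives of this vector field. For $k=0$ we have $Z=\mathrm{diag}(3,-3,0,\dots,0)$.

2) {\it The Euclidean heat flow.} Let $K_t$ be the heat kernel of $\R^7$ and $\theta^E=K_t*\theta_1=d(K_t*\beta)$. Let $|\alpha|=k+3$. Then $(\p^\alpha K_t)(-y)$ equals $K_t(y)$ times the sum of $(y/2t)^\alpha$ and a polynomial of lower degree. On spheres about the origin, $h$ is orthogonal to polynomials of lower degree, and $\int_{S^6}y^\alpha h=c_k\p^\alpha h$ with $c_k>0$. Therefore
\begin{equation}\label{mu}
\p^\alpha(K_t*\beta)(0)=\mu(t)\,\p^\alpha(h\Omega),\qquad\mu(t)=\frac{c_k'}{t^{k+3}}\int K_t(y)v(|y|)|y|^{2k+6}dy ,
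\end{equation}
with $c_k'>0$. For small $t$ we have $\mu(t)\ge c\,\omega(\sqrt t)/t$. Hence $\int_0\mu\,dt=\infty$.

3) {\it Comparison with the gauge fixed flow.} In the chart, (\ref{gauged}) has the form
\[
\p_t\theta-\textstyle\sum_i\p_i^2\theta=d\big(A(x,\theta)\p\theta+B(x,\theta)\big),\qquad A(0,0)=0 .
\]
By Theorem \ref{gauge}, $\theta$ is bounded in $C^k$ and continuous, and $\theta(0,0)=0$. Both $\theta$ and $\theta^E$ obey the bounds of Lemma \ref{modulus}. For $0<s\le1$ put
\[
u_\rho(y,s)=\omega(\rho)^{-1}\big(\p^k(\theta-\theta^E)\big)(\rho y,\rho^2s).
\]
Then $|\p^ju_\rho|\le Cs^{-j/2}$ for $1\le j\le3$. Moreover $u_\rho$ solves the heat equation with zero initial value and a source $dG_\rho$, where
\[
|G_\rho|\le C|A|\,s^{-1/2}+C\rho/\omega(\rho).
\]
Thus $G_\rho\to0$ in $L^1_{loc}(\R^7\times[0,1])$ as $\rho\to0$. Testing the equation with a bump function of width $\sqrt s$ and using the gradient bound, we see that $u_\rho$ is uniformly bounded.

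Every weak limit of $u_\rho$ is therefore a bounded solution of the heat equation with zero initial value, and so it vanishes. By the equation, $u_\rho(\cdot,1)\to0$ in distributions, and by the derivative bounds this holds in $C^2_{loc}$.

The trajectory $x(t)=\phi_t(x_0)$ satisfies $|x(t)|\le\int_0^t\|X\|_0=o(\sqrt t)$. Taking $\rho=\sqrt t$ we deduce
\[
\p^{k+2}\theta(x(t),t)=\p^{k+2}\theta^E(0,t)+o\big(\omega(\sqrt t)/t\big).
\]
Together with (\ref{model}) and (\ref{mu}), this yields
\begin{equation}\label{asymptotic}
\p^{k+1}X(x(t),t)=\mu(t)(Z+o(1)).
\end{equation}

4) {\it Growth along the trajectory.} Suppose that $\phi_1\in C^{k,1}$. By Lemma \ref{distortion}, $F_s$ is bounded in $C^{k+1}$. The injective matrix $J(s)=\p F_s(x(s))$ satisfies $J'=J\,\p X$ by (\ref{transport}).

Let $k=0$. Choose a small $s_0$ and a linear combination $y$ of the rows of $J$ with $y(s_0)=e_2$. In the variable $u=\int_s^{s_0}\mu$, which tends to $\infty$ as $s\to0$, we have $dy/du=-y(Z+o(1))$. The quantity $Q=y_2^2-\sum_{i\ne2}y_i^2$ satisfies
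\[
dQ/du=6y_1^2+6y_2^2+o(|y|^2)\ge5Q
\]
as long as $Q>0$. So $y$ is unbounded, which is a contradiction.

Let $k\ge1$. Then $\|X\|_k=O(s^{-1/2})$ is integrable, so $J(s)$ has an injective limit $J_0$ as $s\to0$. By (\ref{transport}) and (\ref{asymptotic}),
\[
\frac d{ds}\,\p^{k+1}F_s(x(s))=\mu(s)(J_0Z+o(1))+O(s^{-1/2}).
\]
Since $J_0Z\ne0$ and $\int_0\mu=\infty$, this is again a contradiction. \qed

\begin{lem}\label{inflation}
Let $\sigma_1$ be as in Proposition \ref{example}, and let smooth $\sigma^i\in\mc U$ converge to $\sigma_1$ in $C^k$. Then $\|\phi^i_t\|_{k+1}\to\infty$ and $\|S_t\sigma^i\|_k\to\infty$ for each $t\in(0,1]$.
\end{lem}
\Pf The maps $\phi_t^i$ converge uniformly to $\phi_t=\phi_{1,t}\circ\phi_1\notin C^{k,1}$. This gives the first claim. Suppose that $S_t\sigma^i=(\phi^i_t)^*\tilde\sigma^i(t)$ is bounded in $C^k$ along a subsequence. Its volume form is bounded below, by (\ref{psiflow}). So by (\ref{metric}) its metric and the inverse metric are bounded in $C^k$. Then (L2) bounds $\|\phi_t^i\|_{k+1}$, which is a contradiction. \qed\\

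\noindent{\it Proof of Theorem \ref{exist}(ii).} Let $\sigma_1\in\mc U\cap\mc G^k$, and suppose that some weak solution starting at $\sigma_1$ is of class $C^k$ at a positive time. Then $f=\phi_1$ is of class $C^{k,1}$, by Theorem \ref{unique} if $k=0$ and by (L2) if $k\ge1$. So the structures of Proposition \ref{example} are $k$-exceptional. They are dense, because $\sigma_0$ is an arbitrary smooth closed structure.

Now fix a gauge ball and let $A_j=\{\sigma_1\in\mc U\cap\mc G^k:\|\phi_1\|_{C^{k,1}}\le j\}$. These sets are relatively closed, and their union contains all non-exceptional elements of $\mc U\cap\mc G^k$. Suppose that $A_j$ contains a nonempty open subset of $\mc G^k$. By (\ref{canonical}), for each small $t>0$ the map $S_t$ is bounded in $C^k$ on the smooth elements of this subset. This contradicts Lemma \ref{inflation}, applied to a gauge ball centered at one of those elements. Hence $A_j$ is nowhere dense. Countably many gauge balls cover $\mc G^k$, and the theorem follows. \qed

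\section{Long time existence and convergence}

Let $\sigma_0$ be smooth and torsion-free, and let $l>0$ be a non-integer. Harmonic coordinates define an analytic structure on $M$ in which the Ricci flat metric $g_{\sigma_0}$ is analytic [DK]. So is the parallel form $\sigma_0$. Fix $\lambda>0$ below the first positive eigenvalue $\lambda_1$ of $\Delta$ on 3-forms. Constants may depend on $\sigma_0$.

Let $\mc X^{l,m}_\infty$ be the space of continuous tensors $u$ on $M\times(0,\infty)$ which have a limit $u(\infty)$ and a finite norm
\[
\|u\|_{l,m}+\|u(\infty)\|_m+\sup_{t\ge1}e^{\lambda t}\|u(t)-u(\infty)\|_m .
\]
It is a Banach algebra, and Lemma \ref{linear} holds in these spaces. For the heat semigroup this is clear. For $\mc D$, write $F=F(\infty)+F'$. The first part contributes $(1-e^{-t\Delta})\Delta^{-1}dF(\infty)$. For the second part and $t\ge1$, use Lemma \ref{K} on $[t-\frac12,t]$. On the remaining interval use $\|de^{-u\Delta}F'\|_m\le Ce^{-\lambda_1u}\|F'\|_0$, which holds for $u\ge\frac12$ because exact forms have no harmonic part.

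\begin{theo}\label{long}
There is a $C^l$ neighborhood of $\sigma_0$ contained in $\mc B^l$ on which $\mc F$ is analytic and $\|\sigma(t)-\mc F(\sigma_1)\|_l\le Ce^{-\lambda t}$. On it, $\tilde\sigma(t)$ exists for all time and converges in $C^m$ to a smooth torsion-free structure $\sigma_*$ which depends only on $[\sigma_1]$. Moreover $\mc F(\sigma_1)=\phi_\infty^*\sigma_*$, where $\phi_\infty$ is a $C^{l+1}$ diffeomorphism isotopic to the identity.
\end{theo}
\Pf 1) Since $\tau_0=0$, we have $N(0)=0$ and $N'(0)=0$. By the implicit function theorem, (\ref{duhamel}) has a small solution in $\mc X^{l,m}_\infty$ whenever $\theta_1$ is closed and small in $C^l$. Its limit satisfies
\[
\theta(\infty)=H\theta_1+\Delta^{-1}dN(\theta(\infty)),
\]
where $H$ is the harmonic projection. By the contraction principle in $C^m$, $\theta(\infty)$ is determined by $H\theta_1$. By elliptic regularity it is smooth.

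The structure $\sigma_*=\sigma_0+\theta(\infty)$ satisfies $d\tau_*+\mc L_Y\sigma_*=0$, where $Y=X(\infty)$. Wedge with $\psi_*$ and integrate. By (\ref{dtau}),
\[
\int|\tau_*|^2\vol_*=-3\int\mc L_Y\vol_*=0 .
\]
So $\sigma_*$ is torsion-free. Then $Y$ is a Killing field of a Ricci flat metric, hence parallel, and its $g_{\sigma_*}$-dual 1-form $\alpha$ is harmonic for $g_{\sigma_*}$.

We claim that $Y=0$. The $g_{\sigma_0}$-dual of $Y$ is the sum of $\frac73df^0$ and a coexact form. In particular $\|df^0\|_{L^2}\le\|Y\|_{L^2}$. Now $\alpha$ is orthogonal to coexact forms for $g_{\sigma_0}$ and to exact forms for $g_{\sigma_*}$. Hence
\[
c\|Y\|_{L^2}^2\le\int\alpha(Y)\vol_{\sigma_0}=\tfrac73\int\langle\alpha,df^0\rangle\vol_{\sigma_0}\le C\|\theta(\infty)\|_0\|Y\|_{L^2}^2 .
\]
For small $\theta_1$ this forces $Y=0$.

2) Step 1 in the proof of Proposition \ref{local} applies in $\mc X^{l,m}_\infty$ at $\theta_1=0$, because $\chi$ is independent of $t$ for $t\ge1$. We have $X_\alpha(\infty)=0$ for real $\theta_1$, hence also for complex $\theta_1$. Furthermore $X_\alpha=0$ when $\theta_1=0$. By Schwarz's lemma, the bound (\ref{cauchy}) for $X_\alpha$ holds for all $t>0$ with an additional factor $\|\theta_1\|_le^{-\lambda t}$.

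Define $\mc W_\infty$ by adding $\|w(\infty)\|_{l+1}+\sup_{t\ge1}e^{\lambda t}\|w(t)-w(\infty)\|_{l+1}$ to the norm of $\mc W$ on $(0,1]$. The estimates of Step 2 show that, on a small fixed ball of $\mc W_\infty$, the right side of (\ref{w}) is holomorphic and of size $O(\|\theta_1\|_l)$. So (\ref{w}) has a small solution $w\in\mc W_\infty$, which is holomorphic in $\theta_1$. Thus $\phi_t$ converges exponentially in $C^{l+1}$ to a diffeomorphism $\phi_\infty$ near the identity.

Finally, the $P_{0,\alpha}$ are bounded by $CR^{|\alpha|}$ in $\mc X_\infty^{l,m}$. So (\ref{series}) with $j=0$ shows that $\sigma(t)$ converges exponentially in $C^l$ to $\phi_\infty^*\sigma_*$, and that this limit is analytic in $\theta_1$. \qed

\section{The limit map of the Laplacian flow}

Pullback by a $C^{l+1}$ diffeomorphism is a bounded linear automorphism of the space of closed $C^l$ forms, and it maps weak solutions to weak solutions. Hence it preserves $\mc B^l$ and commutes with $\mc F$. Let $\sigma_1\in\mc U\cap\mc G^l$, for any gauge ball $\mc U$. By Section 6 the solution exists on $[0,1]$, and $S_1\sigma_1=\phi_1^*\tilde\sigma(1)$ with $\phi_1$ a $C^{l+1}$ diffeomorphism isotopic to the identity. Therefore
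\begin{equation}\label{reduce}
\sigma_1\in\mc B^l\iff\tilde\sigma(1)\in\mc B^l,\qquad\text{and then}\quad\mc F(\sigma_1)=\phi_1^*\mc F(\tilde\sigma(1)).
\end{equation}

\noindent{\it Proof of Theorem \ref{limit}.} (i) An element of $\mc T^l$ is a constant weak solution. By Theorems \ref{unique} and \ref{exist}(iii), it is the pullback of a smooth torsion-free structure by a $C^{l+1}$ diffeomorphism. By Theorem \ref{long}, it has a neighborhood in $\mc B^l$ on which $\mc F$ is analytic and the convergence is uniformly exponential.

For any $\sigma_1\in\mc B^l$, the structure $S_t\sigma_1$ lies in such a neighborhood when $t$ is large. Since $S_t$ is analytic and $\mc F=\mc F\circ S_t$, the set $\mc B^l$ is $C^l$-open, $\mc F$ is analytic on it, and the convergence is locally uniformly exponential. For $m>l$, the form $\tilde\sigma(1)\in C^l$ depends continuously on $\sigma_1\in C^0$. So by (\ref{reduce}), $\mc B^l$ is $C^0$-open in $\mc G^l$.

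Clearly $\mc B^{l'}\subset\mc B^l$. Conversely, let $\sigma_1\in\mc B^l\cap\mc G^{l'}$, and write $\sigma=f^*\hat\sigma$ with $f\in C^{l'+1}$. By Theorem \ref{long}, for large $t$ the smooth structure $\hat\sigma(t)$ is isomorphic to a smooth structure which tends uniformly to a smooth torsion-free $\sigma_*$. The isomorphism is smooth by (L2). Since $\mc B^{l'}$ is $C^0$-open and contains $\sigma_*$, we get $\hat\sigma(t)\in\mc B^{l'}$ for large $t$. Hence $\sigma_1\in\mc B^{l'}$.

(ii) Analyticity has been shown, and $\mc F\circ\mc F=\mc F$. Take a point of $\mc T^l$ as the origin. The differential $P$ of $\mc F$ at this point is a bounded projection. The analytic map
\[
\Xi=P\mc F+(1-P)(1-\mc F)
\]
has the identity as its differential there, and $\Xi\circ\mc F=P\mc F=P\circ\Xi$. This is the required chart.

Since $\mc B^l$ is $C^0$-open, a partition of unity gives a continuous function $\delta>0$ on $\mc B^l$ such that the segment from $\sigma_1$ to $S_{\delta(\sigma_1)}\sigma_1$ lies in $\mc B^l$. Follow this segment, and then follow the flow up to $t=\infty$. The map $(t,\sigma_1)\mapsto S_t\sigma_1$ is continuous on $(0,\infty]\times\mc B^l$, with $S_\infty=\mc F$. So this is a strong deformation retraction onto $\mc T^l$.

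(iii) Fix a gauge ball centered at the given torsion-free $\sigma_0$. Let $\mc V$ be the $C^0$-open set of its elements for which $\tilde\sigma(1)$ lies in the neighborhood given by Theorem \ref{long} for the exponent $1/2$. It contains $\sigma_0$. For $\sigma_1\in\mc V$, the structure $\tilde\sigma(1)$ is smooth, so it lies in $\mc B^l$ for every $l$, by (i). It is also cohomologous to $\sigma_1$. The claims now follow from (\ref{reduce}) and Theorem \ref{long}.

(iv) Take the given smooth element of $\mc B^l$ as the center $\sigma_0$ of a gauge ball. Choose $\sigma_1$ and $\sigma^i$ as in Lemma \ref{inflation}, with $\sigma_1$ close to $\sigma_0$ in $C^k$. By (i) and (\ref{reduce}), $\tilde\sigma(1)\in\mc B^{k+1/2}$, and $\sigma^i\in\mc B^l$ for large $i$. By (ii), the smooth structures $\mc F(\tilde\sigma^i(1))$ converge in $\mc G^{k+1/2}$. We have
\[
\mc F(\sigma^i)=(\phi_1^i)^*\mc F(\tilde\sigma^i(1)),\qquad\|\phi^i_1\|_{k+1}\to\infty,
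\]
and the volume form of $\mc F(\sigma^i)$ is at least that of $\sigma^i$. As in the proof of Lemma \ref{inflation}, it follows that $\|\mc F(\sigma^i)\|_k\to\infty$. \qed

\section*{Appendix: Function spaces}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For an integer $s\ge0$, $C^s$ has its usual meaning. For $s=k+\alpha$ with $0<\alpha<1$ it is the H\"older space $C^{k,\alpha}$. A tensor is of class $C^{k,\omega}$ if its derivatives of order $k$ have modulus of continuity $C\omega$. It is of class $C^{k,1}$ if they are Lipschitz.

For a non-integer $l>0$, the norm of the parabolic H\"older space $\mc C^{l,l/2}$ is the sum of three groups of terms:
\begin{itemize}
\item the supremum norms of $\p_t^j\nabla^iu$ for $i+2j\le[l]$;
\item their spatial H\"older seminorms of exponent $l-[l]$ for $i+2j=[l]$;
\item their H\"older seminorms in time of exponent $(l-i-2j)/2$ for $0<l-i-2j<2$.
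\end{itemize}
A map between real Banach spaces is analytic if it extends locally to a bounded holomorphic map of the complexifications.

We use the interpolation inequality $\|u\|_{(1-\vartheta)s+\vartheta s'}\le C\|u\|_s^{1-\vartheta}\|u\|_{s'}^\vartheta$ for $0\le\vartheta\le1$, and the product inequality
\begin{equation}\label{prod}
\|uv\|_s\le C(\|u\|_0\|v\|_s+\|u\|_s\|v\|_0).
\end{equation}
Both hold for all nonnegative exponents [H, Appendix A]. Let $F(u)$ be a polynomial in derivatives of $u$ of total order at most $j$, with coefficients smooth in $(x,u)$. If $u$ takes values in a fixed compact subset of the domain of the coefficients, then these inequalities and the chain rule give
\begin{equation}\label{moser}
\|F(u)\|_s\le C(1+\|u\|_{s+j}).
\end{equation}

\end{document}
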